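\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[BN-bounds for genus 6]{A short proof of the higher rank BN-bounds
for curves of genus 6 and Clifford index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semistable bundle, Brill-Noether locus, Clifford index, dual span}
\subjclass[2020]{Primary: 14H60}

\begin{abstract}
Lange and Newstead bounded the number of sections of a semistable bundle on a
curve of genus $6$ and Clifford index $2$. We give a short self-contained proof
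of their theorem, including the parts which they take from a theorem of Mercat.
The proof uses a single induction on the rank and no classification of bundles
of low rank. It also gives a stronger bound for slopes strictly between
$\frac94$ and $3$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, $C$ is a smooth projective curve over $\mathbb C$ of genus $6$ and
Clifford index $2$. The {\it Brill-Noether locus} $\widetilde B(n,d,k)$ is
non-empty precisely when some semistable bundle $E$ on $C$ of rank $n$ and
degree $d$ has $h^0(E)\ge k$. We are concerned with how large $k$ can be in
terms of $n$ and $d$.

For $d\le2n$ this was settled in \cite{bgn,m1,m2}, and Serre duality reduces the
rest of the question to $2n<d\le5n$. In that range, Re \cite{re} proved that
$k\le\frac12(d+n)$, and Mercat \cite{m} strengthened this using the hypothesis on
the Clifford index. After treating genera $4$ and $5$ in \cite{ln1,ln2}, Lange
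and Newstead obtained the following result \cite[Theorem 4.22]{ln}.\\

\noindent{\bf Theorem \ref{main}.} \emph{Suppose that
$\widetilde B(n,d,k)\ne\emptyset$. Then
\begin{enumerate}
\item[(i)] $k\le n+\frac15(d-n)$ if $2n<d\le\frac94n$;
\item[(ii)] $k<d-n$ if $\frac94n<d\le\frac73n$;
\item[(iii)] $k\le n+\frac14(d-n)$ if $\frac73n<d\le3n$;
\item[(iv)] $k\le\frac12d$ if $3n<d\le5n$.
\end{enumerate}}
\medskip

The only previous proof known to us is that of \cite{ln}. There, (iii) and (iv)
are quoted from \cite[Theorem 2.1]{m}. Part (i) depends on the stability of the
dual span of $K_C(-p)$ and on the number of its sections. Part (ii) needs a
further induction, whose initial cases rest on Re's bound, the results for
$d\le2n$ and a lemma of Paranjape and Ramanan \cite{pr}.

None of these results is used here. We need only Riemann-Roch, Serre duality,
Harder-Narasimhan filtrations and the existence of a $g^1_4$ on $C$. The idea is
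to begin with the weaker inequality
\begin{equation}\label{eqweak}
k\le\max\left\{n+\tfrac16d,\ \tfrac12d\right\}\qquad(0\le d\le6n).
\end{equation}
A counterexample of slope less than $6$ is described by
$$d<\min\{6n,\ 6(k-n),\ 2k\},$$
and this condition is unchanged when $n$ and $k-n$ are interchanged. That
interchange is the numerical effect of passing to the dual span, so a
counterexample with $k<2n$ leads to one of smaller rank. In the remaining cases,
the $g^1_4$ provides a quotient line bundle of small degree, and we apply the
inductive hypothesis to the kernel. The whole theorem then follows by applying
\eqref{eqweak} to bundles built from the kernel of the evaluation map.

Section \ref{back} fixes notation and proves three elementary lemmas. The theorem
is proved in Section \ref{upper}. In Section \ref{sharp}, we read off from the
same proof an improvement of (ii) and (iii).

The tools are familiar ones. Lemma \ref{lpencil}(ii) is the base-point-free
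pencil trick, as in \cite[Lemma 2.5]{ln2}. Lemma \ref{lbutler} is Butler's
argument for estimating slopes of kernel bundles \cite[Section 1]{bu}. The use of
dual spans to bound $h^0$ in small slope goes back to Mercat \cite{m1}, and Lemma
\ref{lcan} is a variant of the count in \cite[Lemma 3.7(2)]{ln1}. Reducing the
rank by removing a line bundle is the usual way of proving Clifford's theorem in
higher rank (see \cite[Theorem 2.1]{bgn}). Our contribution is to combine these
tools around \eqref{eqweak}. We know Mercat's theorem through its statement in
\cite{ln2,ln}, and individual steps below may also occur in his proof.

\section{Background and some known results}\label{back}

The rank, degree and slope of a bundle $E$ are denoted by $n_E$, $d_E$ and
$\mu(E)$, and $\mu^+(E)$ is the largest slope of a non-zero subsheaf of $E$, with
$\mu^+(0)=-\infty$. The locus $\widetilde B(n,d,k)$ consists of the S-equivalence
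classes of semistable bundles $E$ of rank $n$ and degree $d$ whose associated
graded bundle satisfies $h^0(\gr E)\ge k$. The hypothesis $\Cliff(C)=2$ implies
that
\begin{equation}\label{eqcliff}
d_L-2(h^0(L)-1)\ge2
\end{equation}
for each line bundle $L$ with $d_L\le5$ and $h^0(L)\ge2$.

Every curve of genus $6$ carries a line bundle of degree $4$ with at least two
independent sections \cite[Chapter V, Theorem 1.1]{acgh}. We fix one such bundle
$A$ and put $B:=K_C\otimes A^*$, so that $d_B=6$.

\begin{lem}\label{lpencil}
\
\begin{enumerate}
\item[(i)] A line bundle $L$ with $d_L\le6$ has
$h^0(L)\le\max\{1,\frac12d_L\}$.
\item[(ii)] Every bundle $E$ satisfies
$$h^0(A^*\otimes E)+h^0(E^*\otimes B)\ge2h^0(E)-d_E+n_E.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i): For $d_L\le5$ this is \eqref{eqcliff}. For $d_L=6$, we then have
$h^0(L)=h^0(K_C\otimes L^*)+1\le3$.

(ii): By (i), $h^0(A)=2$ and $h^0(A(-p))\le1$ for all $p\in C$. So $A$ is
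generated and there is an exact sequence
$0\ra A^*\ra\cO_C^{\oplus2}\ra A\ra0$. Tensoring by $E$ gives
$2h^0(E)\le h^0(A^*\otimes E)+h^0(A\otimes E)$. By Riemann-Roch and Serre
duality, $h^0(A\otimes E)=h^0(E^*\otimes B)+d_E-n_E$.
\end{proof}

For a bundle $E$, let $I\subset E$ be the subsheaf generated by the global
sections, and define $M$ and $\nu$ by
\begin{equation}\label{eqev}
0\ra M\ra H^0(E)\otimes\cO_C\ra I\ra0,\qquad \nu:=-\mu^+(M).
\end{equation}
The symbols $I$, $M$ and $\nu$ will always refer in this way to the bundle called
$E$. Note that $H^0(M)=0$, that $\nu=+\infty$ if $M=0$, and that
\begin{equation}\label{eqKM}
\mu^+(K_C\otimes M)=10-\nu.
\end{equation}
The {\it dual span} $M^*$ need not be semistable. The next lemma supplies a
semistable bundle which can be used in its place.

\begin{lem}\label{lbutler}
Suppose that $\mu^+(E)\le\mu$ and $M\ne0$. Then $\mu$ and $\nu$ are positive and
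\begin{enumerate}
\item[(i)] $h^0(E)-n_E\le\frac\mu\nu n_E$;
\item[(ii)] there is a semistable bundle $G$ of slope $\nu$ with
$0<n_G\le n_M$ and
$$h^0(G)\ge\left(1+\frac\nu\mu\right)n_G.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $G^*$ be a subbundle of $M$ of the maximal slope $-\nu$. Then $G$ is
semistable of slope $\nu$ and is a quotient of $H^0(E)^*\otimes\cO_C$. It is not
trivial, since $H^0(G^*)\subset H^0(M)=0$. A non-trivial generated bundle has
positive degree, so $\nu>0$.

For a subspace $W\subset H^0(E)$, let $M_W\subset M$ and $I_W\subset E$ be the
kernel and image of $W\otimes\cO_C\ra E$. Then
\begin{equation}\label{eqW}
\nu\,n_{M_W}\le-d_{M_W}=d_{I_W}\le\mu\,n_{I_W}.
\end{equation}
Taking $W=H^0(E)$ gives $\mu>0$ and also (i), because $n_I\le n_E$ and
$n_M=h^0(E)-n_I$.

Now take $W$ to be the annihilator of the kernel of $H^0(E)^*\ra H^0(G)$. Then
$W^*$ embeds in $H^0(G)$, and the surjection $H^0(E)^*\otimes\cO_C\ra G$ factors
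through $W^*\otimes\cO_C$. Dualizing, we find that
$G^*\subset M\cap(W\otimes\cO_C)=M_W$. So \eqref{eqW} gives
$$h^0(G)\ge\dim W=n_{M_W}+n_{I_W}\ge\left(1+\frac\nu\mu\right)n_{M_W}
\ge\left(1+\frac\nu\mu\right)n_G,$$
which is (ii).
\end{proof}

\begin{lem}\label{lcan}
Suppose that $\mu^+(E)\le\mu$, where $\mu\ge1$, and that
$h^0(K_C\otimes M)\le j\,n_M$, where $j=1$ or $2$. Then
$$h^0(E)\le\left(1+\frac{\mu-1}{6-j}\right)n_E.$$
\end{lem}

\begin{proof}
As $I$ is generated, any non-zero homomorphism $I\ra\cO_C$ is a split surjection.
Hence $I\simeq\cO_C^{\oplus t}\oplus I'$ with $h^0(I'^*)=0$, and Riemann-Roch
gives
$$h^0(K_C\otimes I)=6t+d_{I'}+5n_{I'}\le(\mu+5)n_I.$$
Tensoring \eqref{eqev} by $K_C$, we obtain
$$6h^0(E)\le j\,(h^0(E)-n_I)+(\mu+5)n_I.$$
Thus $(6-j)h^0(E)\le(\mu+5-j)n_I\le(\mu+5-j)n_E$.
\end{proof}

\section{Upper bounds}\label{upper}

\subsection{The auxiliary bound}

We write
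$$f(\mu):=\max\left\{1+\frac\mu6,\ \frac\mu2\right\}.$$
This function is strictly increasing and equals $\frac\mu2$ for $\mu\ge3$.

\begin{prop}\label{pweak}
If $0\le\mu\le6$ and $\mu^+(E)\le\mu$, then $h^0(E)\le f(\mu)n_E$.
\end{prop}

\begin{proof}
Suppose not, and choose a counterexample $(E,\mu)$ for which $n:=n_E$ is least.
Put $d:=d_E$ and $k:=h^0(E)$. By Lemma \ref{lpencil}(i), $n\ge2$. The bundle $E$
is semistable, since otherwise we could add the inequalities for its
Harder-Narasimhan factors. As $k>0$, it follows that $d\ge0$, and we may lower
$\mu$ to $\frac dn$. Thus
\begin{equation}\label{eqbad}
k-n>\tfrac16d\qquad\mbox{and}\qquad k>\tfrac12d.
\end{equation}

{\it Case 1: $\mu<4$.} Here $h^0(A^*\otimes E)=0$ by semistability, so
$h^0(E^*\otimes B)>n$ by Lemma \ref{lpencil}(ii). For any $p\in C$, there is
therefore a non-zero homomorphism $E\ra B(-p)$. Its image has $h^0\le2$ by Lemma
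\ref{lpencil}(i), and its kernel has rank $n-1$. By minimality of $n$,
$$k\le2+(n-1)f(\mu)<2n.$$
Since $I\subset E$ and $h^0(I)=k$, minimality also gives $n_I=n$. Hence
$n_M=k-n$ and $0<n_M<n$.

By Lemma \ref{lbutler}(i) and \eqref{eqbad},
$$\frac1\nu\ge\frac{k-n}d>\frac16\qquad\mbox{and}\qquad
\frac1\nu+\frac1\mu\ge\frac kd>\frac12.$$
So $0<\nu<6$ and $1+\frac\nu\mu>\frac\nu2$. Moreover
$1+\frac\nu\mu>1+\frac\nu6$, as $\mu<4$. The semistable bundle $G$ of Lemma
\ref{lbutler}(ii) thus has slope $\nu$, rank less than $n$ and
$h^0(G)>f(\nu)n_G$. This contradicts the choice of $n$.

{\it Case 2: $4\le\mu\le6$.} The Serre dual $E':=K_C\otimes E^*$ is also
semistable of rank $n$ with slope in $[4,6]$, and $2h^0(E')-d_{E'}=2k-d>0$. So it
is another counterexample of least rank. We have
$E'^*\otimes B\simeq A^*\otimes E$, so Lemma \ref{lpencil}(ii) shows that $E$ or
$E'$ admits a non-zero homomorphism to $B$. We may assume that $E$ does. This
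gives an exact sequence
$$0\ra F\ra E\ra Q\ra0,$$
where $Q$ is a line bundle and $4\le\mu\le d_Q\le6$. By Lemma \ref{lpencil}(i),
$h^0(Q)\le\frac12d_Q$.

Let $F'\subset F$ be the term of the Harder-Narasimhan filtration made up of the
factors of slope $\ge3$ (possibly $F'=0$). These factors have slope $\le6$ and
rank $<n$, so $h^0(F')\le\frac12d_{F'}$. If $R:=F/F'$ is non-zero, then
$d_R\le3n_R-1$. Since the quotient $E/F'$ of $E$ has slope $\ge4$, we get
$$4(n_R+1)\le d_R+d_Q\le d_R+6\le3n_R+5.$$
This forces $n_R=1$ and $d_R=2$, and then $h^0(R)\le1$ by Lemma
\ref{lpencil}(i). So $h^0(R)\le\frac12d_R$, whether or not $R$ is zero. Adding,
$$k\le h^0(F')+h^0(R)+h^0(Q)\le\tfrac12d,$$
contrary to \eqref{eqbad}.
\end{proof}

\subsection{Bundles of slope at most $3$}

\begin{prop}\label{pquarter}
If $1\le\mu\le3$ and $\mu^+(E)\le\mu$, then $\nu\ge6$ and
$$h^0(E)\le\left(1+\frac{\mu-1}4\right)n_E.$$
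\end{prop}

\begin{proof}
If $\nu<6$, the bundle $G$ of Lemma \ref{lbutler}(ii) has
$h^0(G)\ge(1+\frac\nu3)n_G>f(\nu)n_G$, which Proposition \ref{pweak} forbids.
Hence $\nu\ge6$. By \eqref{eqKM} and Proposition \ref{pweak},
$h^0(K_C\otimes M)\le f(4)n_M=2n_M$. Now use Lemma \ref{lcan} with $j=2$.
\end{proof}

\begin{prop}\label{pfifth}
Let $E$ be semistable of rank $n$, degree $d$ and slope $\mu$, with $2<\mu\le3$.
If $h^0(E)>n+\frac15(d-n)$, then
$$\mu>\tfrac94\qquad\mbox{and}\qquad h^0(E)<d-n.$$
\end{prop}

\begin{proof}
Suppose that $\nu\ge9$. Then $\mu^+(K_C\otimes M)\le1$, and Proposition
\ref{pquarter}, applied to $K_C\otimes M$, gives $h^0(K_C\otimes M)\le n_M$.
Lemma \ref{lcan} with $j=1$ now contradicts the hypothesis. Together with
Proposition \ref{pquarter}, this shows that $6\le\nu<9$.

Take $G$ as in Lemma \ref{lbutler}(ii). The bundle $K_C\otimes G^*$ is semistable
of slope $10-\nu$, and $h^0(G)=h^0(K_C\otimes G^*)+(\nu-5)n_G$. We bound
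$h^0(K_C\otimes G^*)$ by Proposition \ref{pweak} when $\nu\le7$ and by
Proposition \ref{pquarter} when $\nu>7$. The outcome is
\begin{equation}\label{eqG}
1+\frac\nu\mu\le\frac{h^0(G)}{n_G}\le
\begin{cases}
\frac12\nu&\mbox{if }6\le\nu\le7,\\[2pt]
\frac14(3\nu-7)&\mbox{if }7<\nu<9.
\end{cases}
\end{equation}
In both cases the right hand side is less than $\frac12(\nu+1)$. Hence
$$\frac19<\frac1\nu<1-\frac2\mu.$$
So $\mu>\frac94$ and, by Lemma \ref{lbutler}(i),
$h^0(E)-n\le\frac d\nu<d-2n$.
\end{proof}

The three propositions together give the theorem of Lange and Newstead.

\begin{theorem}\label{main}
Suppose that $\widetilde B(n,d,k)\ne\emptyset$. Then
\begin{enumerate}
\item[(i)] $k\le n+\frac15(d-n)$ if $2n<d\le\frac94n$;
\item[(ii)] $k<d-n$ if $\frac94n<d\le\frac73n$;
\item[(iii)] $k\le n+\frac14(d-n)$ if $\frac73n<d\le3n$;
\item[(iv)] $k\le\frac12d$ if $3n<d\le5n$.
\end{enumerate}
\end{theorem}

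\begin{proof}
The graded bundle of a point of $\widetilde B(n,d,k)$ is semistable of rank $n$
and degree $d$ with $h^0\ge k$. Applied to this bundle, Proposition \ref{pfifth}
gives (i). It also gives (ii), because $n+\frac15(d-n)<d-n$ when $d>\frac94n$.
Propositions \ref{pquarter} and \ref{pweak}, with $\mu=\frac dn$, give (iii) and
(iv) respectively.
\end{proof}

\section{A sharper bound}\label{sharp}

Using \eqref{eqG} without weakening it, we obtain the following inequalities,
which we have not seen in the literature.

\begin{prop}\label{psharp}
Suppose that $\widetilde B(n,d,k)\ne\emptyset$. Then
$$k\le\begin{cases}
\frac1{11}(3d+7n)&\mbox{if }\frac94n\le d\le\frac{14}5n,\\[2pt]
\frac12d&\mbox{if }\frac{14}5n\le d\le3n.
\end{cases}$$
\end{prop}

\begin{proof}
Let $E$ be semistable of rank $n$ and slope $\mu=\frac dn\in[\frac94,3]$ with
$h^0(E)\ge k$. If $k>\frac15(d+4n)$, then \eqref{eqG} holds, so
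$$\frac1\nu\le\frac12-\frac1\mu\qquad\mbox{or}\qquad
\frac{11}\nu\le3-\frac4\mu,$$
while $k\le n+\frac d\nu$ by Lemma \ref{lbutler}(i). In every case, therefore,
$$k\le\max\left\{\tfrac15(d+4n),\ \tfrac1{11}(3d+7n),\ \tfrac12d\right\}.$$
The second term is the largest for $\frac94\le\mu\le\frac{14}5$, and the third
for $\mu\ge\frac{14}5$.
\end{proof}

\begin{rem}
For $\frac94n<d<3n$, these bounds lie strictly below the lines in Theorem
\ref{main}(ii) and (iii). The bound $k\le\frac12d$ is attained when $C$ is a
double cover of an elliptic curve (compare \cite{b}). Indeed, a semistable bundle
of rank $n$ and degree $k>0$ on the elliptic curve pulls back to a semistable
bundle of degree $2k$ with $h^0\ge k$.
\end{rem}

\end{document}
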